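# LARGE DEVIATIONS FOR RANDOM POWER MOMENTS OF WIGNER MATRICES

Claude

*Autonomous unpublished manuscript*

We consider the random measure with power moments $\langle v,W^lv\rangle$, where $W$ is a real Wigner matrix of size $n$ and $v$ is a deterministic unit vector with coordinates $o(n^{-1/4})$. For Gaussian entries, this measure is known to satisfy a large deviation principle governed by the Killip–Simon functional, whose main term is a reversed Kullback information. We prove the same principle, jointly with the largest eigenvalue, for all sharp sub-Gaussian entries, such as random signs. It fails for every other sub-Gaussian law of the off-diagonal entries, and the exponent $1/4$ is optimal. As consequences we obtain exponential estimates for eigenvectors, and the rate function of the spectral measure at a basis vector. The main tool is a comparison of densities for a noisy power iteration, which takes the place of the independence of canonical moments.

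**1. Introduction.** The subject of this paper is the large deviations of random moment sequences for which no independent coordinates are available. Let $\mathcal P$ be the set of probability measures on $\mathbb R$, with the weak topology. We write $c_l(\mu)=\int x^l\,d\mu$ and $c^{(l)}=(c_1,\dots,c_l)$. A real symmetric matrix $M$, with eigenvalues $\lambda_j$ and orthonormal eigenvectors $u_j$, defines at each unit vector $u$ the spectral measure

$$\mu_{M,u}=\sum_j\langle u,u_j\rangle^2\delta_{\lambda_j},\qquad c_l(\mu_{M,u})=\langle u,M^lu\rangle .$$

Chang, Kemperman and Studden (1993) found that a uniform point of a moment space of $[0,1]$ has independent canonical moments. From this, Gamboa and Lozada-Chang (2004) derived a large deviation principle (LDP) for a measure representing that point. Their rate function is the reversed Kullback information with respect to the arcsine law. Gamboa and Rouault (2010, 2011) connected such measures with spectral measures of classical random matrices. For the Gaussian orthogonal ensemble (GOE) $G$ of size $n$, Gamboa, Nagel and Rouault (2016) obtained

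$$\mathbb P(\mu_{G,v}\in\mathcal U)\approx\exp\Big(-n\inf_{\mathcal U}I\Big),\qquad I(\mu)=\frac12K(\nu,\mu)+\frac12\sum_{x\in\operatorname{supp}\mu}F(x).\tag{1}$$

Here $\nu$ is the semicircle law, $K$ is the Kullback information, and $F$ is the cost of a support point outside $[-2,2]$. Computing $I$ a second time from the recursion coefficients reproves the sum rule of Killip and Simon (2003) [see also Breuer, Simon and Zeitouni (2018)].

These results, like those of Dette, Tomecki and Venker (2018) or Götz and Nagel (2026), rest on an explicit joint law for the recursion coefficients, or for the eigenvalues and weights. They do not tell whether (1) is universal or is a feature of solvable models.

The natural test case is a Wigner matrix $W$. The limit $\nu$ of $\mu_{W,v}$ is universal [see Knowles and Yin (2013)]. Guionnet and Husson (2020) proved that the largest eigenvalue has the Gaussian rate function when the entries are *sharp sub-Gaussian*. For other sub-Gaussian laws, see Augeri, Guionnet and Husson (2021) and Cook, Ducatez and Guionnet (2023). The tool of these papers, the spherical integral, is a function of the eigenvalues alone, whereas the Kullback term in (1) comes from the weights $\langle v,u_j\rangle^2$. To our knowledge, no LDP was known for $\mu_{W,v}$ with deterministic $v$ when, for instance, the entries are random signs.

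Our main result is that (1) holds for all delocalized $v$, jointly with the largest eigenvalue, if the entries are sharp sub-Gaussian. This condition on the off-diagonal entries is also necessary. The two marginals are the extension of (1) to Wigner matrices and the theorem of Guionnet and Husson for identically distributed real entries.

A bound on Laplace transforms is not enough for this. The Kullback term also measures events on which some vector $Wx$ is unusually short, and these can be far more likely than in the Gaussian case. For random signs, $|W(e_1-e_2)|=O(n^{-1/2})$ with probability at least $2^{-n}$. For the GOE this probability is superexponentially small. We show that the gain from localized vectors is offset by the small volume they occupy. Both effects are powers of the same determinant.

Several ingredients have precedents. The comparison of Laplace transforms and the scale $n^{-1/4}$ come from Guionnet and Husson (2020). Weighing small ball probabilities against the size of a set of vectors is familiar from Rudelson and Vershynin (2008). Averaging the density of a noisy dynamics over the disorder is an idea of Ben Arous and Guionnet (1995), which Dembo, Lubetzky and Zeitouni (2021) combined with Lindeberg's method.

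Section 2 states the theorems, Section 3 gives two applications, and Section 4 contains the proofs.

## 2. Main results.

2.1. *Large deviations.* All LDPs have speed $n$. We follow the terminology of Dembo and Zeitouni (1998) and use Cramér's theorem and the contraction principle freely. We also use their Theorem 4.1.11 and Lemma 1.2.18 in the following form. For an exponentially tight sequence, matching upper and lower bounds on small neighborhoods of each point give the LDP, with a good rate function. The local upper bounds alone give the upper bound for closed sets.

2.2. *Reversed Kullback information and Jacobi coefficients.* Let $\nu(dx)=(2\pi)^{-1}\sqrt{4-x^2}\,dx$ on $[-2,2]$. If $w$ is the density of the absolutely continuous part of $\mu$ with respect to $\nu$, then

$$K(\nu,\mu)=-\int\log w\,d\nu .$$

This is a lower semicontinuous function of $\mu$. Put $F(x)=\int_2^{|x|}\sqrt{t^2-4}\,dt$ for $|x|>2$, and $F=0$ on $[-2,2]$. Then (1) defines $I:\mathcal P\to[0,\infty]$. It is infinite on measures with unbounded support.

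The orthonormal polynomials of $\mu$ satisfy $xp_{j-1}=a_jp_j+b_jp_{j-1}+a_{j-1}p_{j-2}$. The vector $c^{(2k)}$ is a polynomial function of $(b_j,a_j^2)_{j\le k}$. This map is a bijection from $(\mathbb R\times(0,\infty))^k$ onto the set of $c$ whose Hankel matrix $(c_{i+j})_{0\le i,j\le k}$, with $c_0=1$, is positive definite. On that set define

$$I_k(c)=\sum_{j=1}^k\Big(\frac{b_j^2}4+\frac{\varphi(a_j^2)}2\Big),\qquad\varphi(s)=s-1-\log s,$$

and let $I_k=+\infty$ elsewhere. We use the sum rule in the form given by Gamboa, Nagel and Rouault (2016).

PROPOSITION 2.1 [Killip and Simon (2003)]. *If $\mu$ has compact support, then $I(\mu)=\sup_kI_k(c^{(2k)}(\mu))$.*

2.3. *Wigner matrices.* Throughout, $W=n^{-1/2}(\xi_{ij})_{i,j\le n}$ is real symmetric, and the $\xi_{ij}$, $i\le j$, are independent and centered. The off-diagonal entries have a fixed common law of variance one, and the diagonal entries have a fixed common law. We always assume that, for some $\kappa\ge1$, $\mathbb Ee^{t\xi_{ij}}\le e^{\kappa t^2}$ for all $t\in\mathbb R$. We call $W$ *sharp* if

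$$\mathbb Ee^{t\xi_{12}}\le e^{t^2/2},\qquad\mathbb Ee^{t\xi_{11}}\le e^{t^2},\qquad t\in\mathbb R.\tag{2}$$

The GOE matrix $G$ is the case of equality. Random signs and uniform entries satisfy (2), and the diagonal may be zero.

We fix deterministic unit vectors $v=v_n\in\mathbb R^n$ such that

$$\|v\|_\infty=o(n^{-1/4}).\tag{3}$$

We write $\mu_n=\mu_{W,v}$, and $\lambda_{\max}$ for the largest eigenvalue of $W$.

2.4. *Large deviations for $\mu_n$.* With $\rho(\mu)=\sup\operatorname{supp}\mu$, set

$$J(\mu,\lambda)=\begin{cases}I(\mu),&\lambda=\rho(\mu),\\ I(\mu)+\frac12F(\lambda),&\lambda>\rho(\mu),\\ +\infty,&\lambda<\rho(\mu).\end{cases}$$

THEOREM 2.2. *If $W$ is sharp, then $(\mu_n,\lambda_{\max})$ satisfies the LDP in $\mathcal P\times\mathbb R$ with good rate function $J$. In particular, $(\mu_n)$ satisfies the LDP with good rate function $I$.*

THEOREM 2.3. (i) *The lower bound of the LDP for $(\mu_n)$, with rate function $I$, holds whether or not $W$ is sharp.*

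(ii) *If the first inequality in (2) fails for some $t$, and $v=n^{-1/2}(1,\dots,1)$, then the upper bound is false.*

For example, take the centered and normalized adjacency matrix of the random graph $G(n,p)$, with this $v$. Then (1) holds if and only if $p=1/2$, since (2) forces the third moment to vanish. We do not identify the true rate function in case (ii).

REMARK 2.1. In (3), $o$ cannot be replaced by $O$. Let the entries be bounded by $C$, and let $v$ be constant on $\lfloor\sqrt n\rfloor$ coordinates and zero elsewhere. Then $|c_1(\mu_n)|\le C$. Take $\mu$ with $b_1=2C$, all other $b_j=0$ and all $a_j=1$, so that $I(\mu)<\infty$. For each $R$, the measure $\mu_n$ can lie in a small enough neighborhood of $\mu$ only if $\|W\|>R$. By Lemma 4.1 below, the lower bound fails at $\mu$.

2.5. *Large deviations for finite moment sequences.* Theorems 2.2 and 2.3(i) will be deduced from a finite-dimensional result.

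THEOREM 2.4. *If $W$ is sharp, then for every $k$ the vector $c^{(2k)}(\mu_n)$ satisfies the LDP with good rate function $I_k$. The lower bound holds whether or not $W$ is sharp.*

Thus the Jacobi coefficients of $\mu_n$ are, on the exponential scale, independent and distributed as for the GOE.

**3. On the eigenvectors and on the spectral measure at a basis vector.** The first application says that, seen from $v$, the eigenvectors of a sharp Wigner matrix obey the same exponential estimates as a Haar distributed basis.

COROLLARY 3.1. *Let $W$ be sharp.*

(i) *If $\Delta\subset[-2,2]$ is a closed interval and $0<s=\nu(\Delta)<\alpha<1$, then*

$$\lim_n\frac1n\log\mathbb P\Big(\sum_{\lambda_j\in\Delta}\langle v,u_j\rangle^2\ge\alpha\Big)=-\frac s2\log\frac s\alpha-\frac{1-s}2\log\frac{1-s}{1-\alpha}.$$

(ii) *For $0<\alpha<1$, the probability that some unit eigenvector $u$ satisfies $\langle v,u\rangle^2\ge\alpha$ is at most $(1-\alpha)^{n/2}e^{o(n)}$.*

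The basis vector $e_1$ does not satisfy (3). Nevertheless, the law of the entries affects only the first pair of Jacobi coefficients. Let $\Lambda_2^*$ be the Cramér transform of $\xi_{12}^2$.

THEOREM 3.2. *Let $W$ be sharp with bounded entries. Then $(\mu_{W,e_1})$ satisfies the LDP with good rate function*

$$\hat I(\mu)=I(\mu)-\tfrac12\varphi(c_2(\mu))+\Lambda_2^*(c_2(\mu))$$

*for compactly supported $\mu$ with $c_1(\mu)=0<c_2(\mu)$. Moreover $\hat I(\delta_0)=\Lambda_2^*(0)$, and $\hat I=+\infty$ in all other cases.*

For random signs, $\hat I$ is the restriction of $I$ to $\{c_1=0,\ c_2=1\}$.

## 4. Proofs.

4.1. *The Gaussian case and the norm.*

LEMMA 4.1. (i) *For any unit vectors $u=u_n$, the law of $\mu_{G,u}$ does not depend on $u$, and $c^{(2k)}(\mu_{G,u})$ satisfies the LDP with good rate function $I_k$.*

(ii) *We have $\mathbb P(\|W\|>R)\le2\cdot9^ne^{-nR^2/(32\kappa)}$. The same bound holds for $G$, and for $W$ with any symmetric set of entries replaced by zeros.*

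PROOF. (i) The GOE is orthogonally invariant. By Trotter (1984) and Dumitriu and Edelman (2002), the Jacobi coefficients are independent, with $b_j\sim\mathcal N(0,2/n)$ and $na_j^2\sim\chi^2_{n-j}$. Apply the contraction principle.

(ii) For a unit vector $x$ we have $\mathbb Ee^{t\langle x,Wx\rangle}\le e^{2\kappa t^2/n}$. Apply Chernoff's bound at level $R/2$ on a $1/4$-net of the sphere with at most $9^n$ points. □

All the sequences considered below are therefore exponentially tight. Fix $k$. For an $n\times(k+1)$ matrix $X=(x_0,\dots,x_k)$ put

$$\gamma(X)=\big(\langle x_0,x_1\rangle,|x_1|^2,\langle x_1,x_2\rangle,|x_2|^2,\dots,|x_k|^2\big)\in\mathbb R^{2k}.$$

Then $c^{(2k)}(\mu_{M,u})=\gamma(u,Mu,\dots,M^ku)$. The symbols $\mathbb P^G$ and $p^G$ refer to a construction in which $W$ is replaced by $G$. For rectangular matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and scalar product, and $X_i$ is the $i$th row of $X$, viewed as a vector.

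4.2. *Proof of the upper bound in Theorem 2.4.* Here $W$ is sharp. Let $O_v$ be the group of orthogonal maps fixing $v$. For later use we allow a more general starting point: $x_0$ is a random unit vector, independent of $W$, whose law is $O_v$-invariant. The choice $x_0=v$ is included.

Fix $\sigma\in(0,1]$, take independent vectors $g_l\sim\mathcal N(0,n^{-1}\mathrm{Id})$, and define

$$x_l=Wx_{l-1}+\sigma g_l,\qquad1\le l\le k.$$

PROPOSITION 4.2. *Fix $r\ge1$. Uniformly over $O_v$-invariant Borel sets $\mathcal X\subset\{\|X\|\le r\}$,*

$$\mathbb P(X\in\mathcal X)\le e^{o(n)}\,\mathbb P^G(X\in\mathcal X).$$

In the proof, constants $C$ may depend on $k,\sigma,r$, and all estimates are uniform in $\|X\|\le r$. Write $U=(x_0,\dots,x_{k-1})$, $Y=(x_1,\dots,x_k)$ and $g=(g_1,\dots,g_k)$. Let $p(X)$ be the conditional density of $Y$ given $x_0$. It is the expectation over $W$ of the product of the transition densities. Hence $p(X)$ is also the density at the point $Y$ of the random matrix $WU+\sigma g$, *with $U$ held fixed*.

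Put $\tau=(n^{-1/4}\|v\|_\infty)^{1/2}$. By (3) and $\|v\|_\infty\ge n^{-1/2}$,

$$\tau=o(n^{-1/4}),\qquad\|v\|_\infty=o(\tau),\qquad\tau^{-2}=o(n).$$

Let $S(X)=\{i:|X_i|>\tau\}$, so that $|S(X)|\le r^2/\tau^2$. For $A\subset\{1,\dots,n\}$ set

$$\Gamma_A=\sum_{i\in A}U_iU_i^T,\qquad\Gamma=U^TU,\qquad D_S(X)=\Big(\frac{\det(\Gamma+\sigma^2)}{\det(\Gamma_{S^c}+\sigma^2)}\Big)^{n/2}.$$

The first lemma bounds the gain due to localization.

LEMMA 4.3. *We have $p(X)\le e^{o(n)}\,p^G(X)\,D_{S(X)}(X)$.*

PROOF. For $Z\in\mathbb R^{n\times k}$ let $t_{ij}(Z)=Z_i\cdot U_j+Z_j\cdot U_i$, and define the quadratic form

$$q_A(Z)=\sigma^2\|Z\|^2+\frac12\sum_{i,j\in A}t_{ij}(Z)^2=\sigma^2\|Z\|^2+\sum_{i\in A}Z_i^T\Gamma_AZ_i+\operatorname{tr}\Big[\Big(\sum_{i\in A}U_iZ_i^T\Big)^2\Big].$$

The last term has rank at most $k^2$. With or without it, the form lies between $\sigma^2\|Z\|^2$ and $(\sigma^2+2r^2)\|Z\|^2$. Consequently

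$$C^{-1}\le\frac{\det q_A}{\sigma^{2k(n-|A|)}\det(\Gamma_A+\sigma^2)^{|A|}}\le C.\tag{4}$$

*Step 1: tilting.* Let $q=q_{\{1,\dots,n\}}$. The Gaussian matrix $GU+\sigma g$ has covariance form $q/n$. The operator associated with $q$ is $Z\mapsto Z(\Gamma+\sigma^2)+UZ^TU$. Let $\Theta$ solve

$$\Theta(\Gamma+\sigma^2)+U\Theta^TU=Y .$$

Then $\|\Theta\|\le r/\sigma^2$, and reading the equation row by row gives $|\Theta_i|\le C|X_i|$. Also $\langle\Theta,Y\rangle=q(\Theta)$, so (4) yields

$$p^G(X)\ge C^{-1}\Big(\frac n{2\pi}\Big)^{nk/2}\det(\Gamma+\sigma^2)^{-n/2}e^{-nq(\Theta)/2}.\tag{5}$$

Tilt the law of $(W,g)$ by $\exp(n\langle\Theta,WU+\sigma g\rangle)$. By (2), the normalizing constant is at most its Gaussian value $e^{nq(\Theta)/2}$. If $\tilde p$ is the density of $WU+\sigma g$ under the tilted law, it follows that

$$p(X)\le e^{-nq(\Theta)/2}\sup\tilde p .\tag{6}$$

Under the tilted law the entries remain independent. For $i<j$, the entry $\xi_{ij}$ is tilted with parameter $\theta_{ij}=\sqrt n\,t_{ij}(\Theta)$. Write $S=S(X)$. If $i,j\notin S$, then $|\theta_{ij}|\le C\sqrt n\,\tau^2=o(1)$.

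*Step 2: Fourier inversion.* Let $\phi_\theta$ be the characteristic function of $\xi_{12}$ tilted with parameter $\theta$. Then

$$\sup\tilde p\le\Big(\frac{\sqrt n}{2\pi}\Big)^{nk}\int e^{-\sigma^2\|Z\|^2/2}\prod_{i<j}|\phi_{\theta_{ij}}(t_{ij}(Z))|\,dZ.$$

Fix $\varepsilon\in(0,1)$. The logarithmic Laplace transform of $\xi_{12}$ is analytic near $0$, with second derivative $1$ at $0$. Hence $|\phi_\theta(t)|\le e^{-(1-\varepsilon)t^2/2}$ for all sufficiently small $\theta$ and $t$.

Split the integral according to the set $T=\{i\notin S:|Z_i|>n^{1/4}\}$, and put $A=S^c\setminus T$. For $i,j\in A$ we have $|t_{ij}(Z)|\le2n^{1/4}\tau=o(1)$, so the bound on $\phi_\theta$ applies. We bound the other factors by one. For large $n$,

$$\frac12\sum_{i\in A}t_{ii}(Z)^2\le2\tau^2\|Z\|^2\le\varepsilon\sigma^2\|Z\|^2 .$$

Since $\|Z\|^2\ge|T|\sqrt n$, the integrand on this part of the space is at most

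$$\exp\Big(-\frac{\varepsilon\sigma^2}2|T|\sqrt n-\frac{(1-\varepsilon)^2}2q_A(Z)\Big).$$

The matrix $\Gamma_{S^c}-\Gamma_A$ is nonnegative, with trace at most $|T|\tau^2$. By concavity of $\log\det$ and (4),

$$\det q_A\ge C^{-1-|S|-|T|}\,e^{-n|T|\tau^2/\sigma^2}\det(\Gamma_{S^c}+\sigma^2)^n.$$

We now integrate over all $Z$ and sum over $T$. As $n\tau^2=o(\sqrt n)$, the factors depending on $T$ sum to at most $(1+e^{-\varepsilon\sigma^2\sqrt n/4})^n$, which tends to one. As $|S|=o(n)$, we get

$$\sup\tilde p\le e^{o(n)}(1-\varepsilon)^{-nk}\Big(\frac n{2\pi}\Big)^{nk/2}\det(\Gamma_{S^c}+\sigma^2)^{-n/2}.$$

Since $\varepsilon$ is arbitrary, (5) and (6) finish the proof. □

The second lemma shows that this gain disappears after averaging over rotations.

LEMMA 4.4. *If $O$ is Haar distributed in $O_v$, then $\mathbb E\,D_{S(OX)}(OX)\le e^{o(n)}$.*

PROOF. Let $s=\lceil r^2/\tau^2\rceil=o(n)$. The quantity $D_S$ increases with $S$, and $\binom ns=e^{o(n)}$. So it suffices to bound $\mathbb E\,D_S(OX)$ for a fixed set $S$ of size $s$.

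Let $P$ be the coordinate projection onto $S^c$. We have $|v-Pv|^2\le s\|v\|_\infty^2=o(1)$. Choose a subspace $E$ of dimension $m=n-1-s$, orthogonal to $v$ and made of vectors vanishing on $S$. Let $P_E$ be the projection onto $E$. The vector $Pv$ is orthogonal to $E$, and therefore

$$P\succeq P_E+vv^T-o(1)\,\mathrm{Id}.$$

Write $OU=va^T+VL$. Here $a\in\mathbb R^k$ and $L\in\mathbb R^{k\times k}$ are deterministic, and $V=(w_1,\dots,w_k)$ is a Haar distributed orthonormal frame of $v^\perp$. Put $N=aa^T+\sigma^2$ and $B=V^TP_EV$, so that $0\preceq B\preceq\mathrm{Id}$. Then

$$\Gamma+\sigma^2=N+L^TL,\qquad\Gamma_{S^c}(OX)+\sigma^2\succeq(1-o(1))(N+L^TBL).$$

With $Q=LN^{-1}L^T\succeq0$, we have almost surely

$$\frac{\det(N+L^TBL)}{\det(N+L^TL)}=\det B\,\frac{\det(B^{-1}+Q)}{\det(\mathrm{Id}+Q)}\ge\det B .$$

The ratio on the left is also at least $(\sigma^2/(\sigma^2+r^2))^k$. Use the first bound with exponent $(m-k)/2$, and the second with the remaining exponent $(n-m+k)/2=o(n)$. This gives

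$$D_S(OX)\le e^{o(n)}(\det B)^{-(m-k)/2}.$$

By Gram–Schmidt, $\det B=\prod_{j\le k}\beta_j$, where $\beta_j$ is the squared length of the projection of $w_j$ onto $E\cap\{w_1,\dots,w_{j-1}\}^\perp$. This subspace has dimension $m-j+1$. Given the earlier vectors, $w_j$ is uniform on the unit sphere of a space of dimension $n-j$ containing it. So the $\beta_j$ are independent beta variables with parameters $(m-j+1)/2$ and $s/2$. In terms of Euler's beta function,

$$\mathbb E\,\beta_j^{-(m-k)/2}=\frac{\mathrm B\big(\frac{k-j+1}2,\frac s2\big)}{\mathrm B\big(\frac{m-j+1}2,\frac s2\big)}\le\frac{\pi}{\mathrm B\big(\frac{m-j+1}2,\frac s2\big)}=e^{o(n)},$$

by Stirling's formula and $s=o(n)$. □

PROOF OF PROPOSITION 4.2. Integrate Lemma 4.3 over $\mathcal X$, against the product of the law of $x_0$ and Lebesgue measure in $Y$. This measure, the set $\mathcal X$ and the function $p^G$ are all $O_v$-invariant. We may thus replace $D_{S(X)}(X)$ by its average over $O_v$, and apply Lemma 4.4. □

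Now let $\mathcal C\subset\mathbb R^{2k}$ be closed, and let $\mathcal C^\eta$ be its closed $\eta$-neighborhood. Fix $R\ge2$ and $\eta>0$. Choose $\sigma$ small and $r$ large so that, whenever the matrix has norm at most $R$ and all $|g_l|\le R$, we have $\|X\|\le r$ and $\gamma(X)$ is within $\eta$ of the moment vector at $x_0$. For large $n$, Proposition 4.2 gives

$$\begin{aligned}\mathbb P\big(c^{(2k)}(\mu_{W,x_0})\in\mathcal C,\ \|W\|\le R\big)&\le2\,\mathbb P\big(\gamma(X)\in\mathcal C^\eta,\ \|X\|\le r\big)\\&\le e^{o(n)}\Big[\mathbb P\big(c^{(2k)}(\mu_{G,x_0})\in\mathcal C^{2\eta}\big)+\mathbb P(\|G\|>R)+k\,\mathbb P(|g_1|>R)\Big].\end{aligned}$$

Apply Lemma 4.1, and let first $\eta\to0$ and then $R\to\infty$. Since $I_k$ is good,

$$\limsup_n\frac1n\log\mathbb P\big(c^{(2k)}(\mu_{W,x_0})\in\mathcal C\big)\le-\inf_{\mathcal C}I_k.\tag{7}$$

For $x_0=v$ this is the required upper bound. □

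4.3. *Proof of the lower bound in Theorem 2.4.* Here (2) is not assumed. Fix $c$ with $\ell=I_k(c)<\infty$, and $\eta>0$. Call a sequence of events *admissible* if their probabilities are at least $e^{-n\ell-o(n)}$. We must show that $\{|c^{(2k)}(\mu_n)-c|\le4\eta\}$ is admissible. Choose $R\ge1$ so that the bound in Lemma 4.1(ii) is eventually below $e^{-n(\ell+1)}$.

We use a different noise, whose log-density has bounded derivatives. Set

$$\omega_i=\sqrt n\,|v_i|+\log^2n,\qquad h_i(t)=\omega_i\sqrt{\omega_i^2+t^2}-\omega_i^2 .$$

For $n\ge3$ we have $\omega_i\ge1$ and

$$\tfrac13\min(t^2,\omega_i|t|)\le h_i(t)\le\tfrac12t^2,\qquad|h_i'|\le\omega_i,\quad|h_i''|\le1,\quad|h_i'''|\le3.\tag{8}$$

Let $\zeta_l(i)$, for $l\le k$ and $i\le n$, be independent with densities proportional to $e^{-h_i}$. By (8), these variables are symmetric with uniformly exponential tails, and $\mathbb Ee^{h_i(\zeta_l(i))/2}$ is bounded by an absolute constant. For a small $\sigma\in(0,1]$, to be chosen in terms of $k,c,R,\eta$, define

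$$x_0=v,\qquad x_l=Wx_{l-1}+\sigma n^{-1/2}\zeta_l .$$

With $K_0=R^k+k+1$, let

$$\mathcal D=\big\{X:\ |\gamma(X)-c|\le2\eta,\ \ |x_l(i)|\le K_0\,\omega_i/\sqrt n\ \text{ for all }l,i\big\}.$$

*Step 1: $\{X\in\mathcal D\}$ is admissible under $\mathbb P^G$.* By Lemma 4.1, the event $\{|c^{(2k)}(\mu_{G,v})-c|\le\eta,\ \|G\|\le R\}$ is admissible. Condition on it. The law of $G$ remains invariant under conjugation by $O_v$. So $G^lv-\langle v,G^lv\rangle v$ is a rotation invariant vector of $v^\perp$, of length at most $R^l$.

With conditional probability tending to one, all coordinates of these vectors are at most $n^{-1/2}\log^2n$. The same holds for the vectors $n^{-1/2}G^j\zeta_l$, $j\le k$. Indeed, given $G$, a coordinate of $G^j\zeta_l$ is a linear form in $\zeta_l$ of norm at most $R^k$, and so has an exponential tail. Finally, $|\zeta_l|^2=O(n)$ with probability tending to one. Since

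$$x_l=G^lv+\sigma n^{-1/2}\sum_{j=1}^lG^{l-j}\zeta_j,$$

these properties imply $X\in\mathcal D$ when $\sigma$ is small.

*Step 2: replacement of the entries.* Up to a constant independent of the law of $W$, the density of $(x_1,\dots,x_k)$ is $\mathbb Ee^{-H}$, where

$$H=\sum_{l,i}h_i\Big(\frac{\sqrt n}\sigma\,(x_l-Wx_{l-1})(i)\Big).$$

Fix $X\in\mathcal D$ and put $\delta_{ij}=\omega_i\omega_j/\sqrt n$. By (8), the first three derivatives of $H$ in $\xi_{ij}$ are bounded by $C\delta_{ij}$, $C\delta_{ij}^2$ and $C\delta_{ij}^3$, with $C$ independent of $n$ and $X$. By (3),

$$\max_{i,j}\delta_{ij}\to0,\qquad\sum_i\delta_{ii}^2=o(n),\qquad\sum_{i,j}\delta_{ij}^3=n^{-3/2}\Big(\sum_i\omega_i^3\Big)^2=o(n).$$

For the last estimate we used $\sum_i\omega_i^3\le4n^{3/2}\|v\|_\infty+4n\log^6n=o(n^{5/4})$.

Let $\Phi(t)$ be $e^{-H}$ as a function of $\xi_{ij}=t$, the other entries being fixed. Then

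$$|\Phi''(0)|\le C\delta_{ij}^2\Phi(0),\qquad|\Phi'''(t)|\le C\delta_{ij}^3e^{C\delta_{ij}|t|}\Phi(0).$$

By Taylor's formula, replacing $\xi_{ij}$ by its Gaussian counterpart multiplies $\mathbb E\Phi$ by $1+O(\delta_{ij}^3)$ if $i<j$, and by $1+O(\delta_{ii}^2)$ if $i=j$. After all the replacements, the two densities differ by a factor $e^{o(n)}$, uniformly on $\mathcal D$. Hence $\{X\in\mathcal D\}$ is admissible under $\mathbb P$.

*Step 3: removal of the noise.* The noise can have a few very large coordinates at subexponential cost. We deal with them by deleting the corresponding rows of $W$.

By Chebyshev's exponential inequality, there is $C_1$, independent of $\sigma$, such that $\sum_{l,i}h_i(\zeta_l(i))\le C_1n$ outside an event of probability $e^{-n(\ell+1)}$. So it is admissible that this inequality, $X\in\mathcal D$ and $\|W\|\le R$ hold together. On that event let

$$S=\{i:\ \max_l|\zeta_l(i)|>\omega_i/\sigma\},$$

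and let $P$ be the coordinate projection onto $S^c$. From (8),

$$\sum_{i\in S}\omega_i^2\le3C_1\sigma n,\qquad|\sigma n^{-1/2}P\zeta_l|^2\le3C_1\sigma .$$

The first bound gives $|S|\le3C_1n/\log^4n$ and $|x_l-Px_l|^2\le3K_0^2C_1\sigma$ for $0\le l\le k$. Put $y_l=(PWP)^lPv$. We have

$$Px_l=PWP\,x_{l-1}+PW(x_{l-1}-Px_{l-1})+\sigma n^{-1/2}P\zeta_l .$$

By induction, $|x_l-y_l|\le C_2\sqrt\sigma$, with $C_2$ independent of $\sigma$ and $n$. For small $\sigma$ this gives $|\gamma(y_0,\dots,y_k)-c|\le3\eta$.

There are only $e^{o(n)}$ possible sets $S$. Hence there are deterministic sets $S$, with $|S|=o(n)$ and $|v-Pv|\le C_2\sqrt\sigma$, for which the event

$$\mathcal E=\big\{\|PWP\|\le R,\ |\gamma(y_0,\dots,y_k)-c|\le3\eta\big\}$$

is admissible.

*Step 4: restoring the rows.* The event $\mathcal E$ and the vectors $y_l$ depend only on $PWP$, which is independent of $W-PWP$. We have $Wy_l-y_{l+1}=(\mathrm{Id}-P)Wy_l$ and

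$$\mathbb E\big[\,|(\mathrm{Id}-P)Wy_l|^2\ \big|\ PWP\,\big]=|S|\,|y_l|^2/n,$$

which is $o(1)$ on $\mathcal E$. By Lemma 4.1(ii), $\|W-PWP\|\le R$ with probability tending to one. Thus, with conditional probability tending to one given $\mathcal E$,

$$|W^lv-y_l|\le(2R)^kC_2\sqrt\sigma+o(1),\qquad l\le k.$$

For small $\sigma$ this implies $|c^{(2k)}(\mu_n)-c|\le4\eta$. □

4.4. *Proof of Theorems 2.2 and 2.3(i).* Let $d$ be the bounded Lipschitz distance on $\mathcal P$.

*Lower bound for $\mu_n$.* Suppose $I(\mu)<\infty$. Then $\mu$ has compact support. By the method of moments, for every neighborhood of $\mu$ there are $k$ and $\eta$ such that $\mu_n$ belongs to it whenever $|c^{(2k)}(\mu_n)-c^{(2k)}(\mu)|<\eta$. The lower bound in Theorem 2.4 and Proposition 2.1 now prove Theorem 2.3(i).

*Upper bound for $\mu_{W,x_0}$.* From here on $W$ is sharp, and $x_0$ is as in Section 4.2. Fix $\mu$ and $R$. If $\mu$ is not supported in $[-R,R]$, a small neighborhood of $\mu$ contains no spectral measure of a matrix of norm at most $R$. If it is, the moments are continuous on the measures supported in $[-R,R]$, and (7) applies. Letting $k$ and $R$ grow, Lemma 4.1(ii) and Proposition 2.1 give the local upper bound $-I(\mu)$. By exponential tightness,

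$$\limsup_n\frac1n\log\mathbb P(\mu_{W,x_0}\in\mathcal F)\le-\inf_{\mathcal F}I\quad\text{for all closed }\mathcal F\subset\mathcal P.\tag{9}$$

*The largest eigenvalue.* We claim that, for $\lambda_0>\max(2,\rho(\mu))$,

$$\lim_{\delta\to0}\limsup_n\frac1n\log\mathbb P\big(d(\mu_n,\mu)\le\delta,\ \lambda_{\max}\ge\lambda_0\big)\le-I(\mu)-\tfrac12F(\lambda_0).\tag{10}$$

For $\delta\le1/2$ take $x_0=\sqrt{1-\delta^2}\,v+\delta u$, with $u$ uniform on the unit sphere of $v^\perp$ and independent of $W$. Then $d(\mu_{W,x_0},\mu_n)\le2|x_0-v|\le3\delta$.

Write a top unit eigenvector as $\alpha v+\sqrt{1-\alpha^2}\,e$, with $\alpha\ge0$ and $e$ a unit vector of $v^\perp$. Given $W$, the event $\langle u,e\rangle\ge\delta$ has probability $(1-\delta^2)^{n/2}e^{o(n)}$. On it, the scalar product of this eigenvector with $x_0$ is at least $\delta^2$. So the probability in (10) is at most $(1-\delta^2)^{-n/2}e^{o(n)}\,\mathbb P(\mu_{W,x_0}\in\mathcal F_\delta)$, where

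$$\mathcal F_\delta=\{\mu':\ d(\mu',\mu)\le4\delta,\ \mu'([\lambda_0,\infty))\ge\delta^4\}$$

is closed. Fix finitely many points of $\operatorname{supp}\mu$, and small disjoint neighborhoods of them lying below $\lambda_0$. For small $\delta$, the support of every $\mu'\in\mathcal F_\delta$ meets each of these neighborhoods, and it also meets $[\lambda_0,\infty)$. Together with the lower semicontinuity of $K(\nu,\cdot)$, this shows

$$\liminf_{\delta\to0}\ \inf_{\mathcal F_\delta}I\ge I(\mu)+\tfrac12F(\lambda_0).$$

Now (10) follows from (9).

The local upper bound at a point $(\mu,\lambda)$ is then immediate. If $\lambda<\rho(\mu)$, small neighborhoods have probability zero. If $\lambda>\max(2,\rho(\mu))$, let $\lambda_0\uparrow\lambda$ in (10). In the remaining cases $J(\mu,\lambda)=I(\mu)$, and (9) suffices.

For the local lower bound, suppose $J(\mu,\lambda)<\infty$. Then $\lambda\ge\rho(\mu)\ge2$. The measure $\mu'=(1-\varepsilon)\mu+\varepsilon\delta_\lambda$ satisfies

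$$\rho(\mu')=\lambda,\qquad I(\mu')=J(\mu,\lambda)-\tfrac12\log(1-\varepsilon).$$

Fix $\eta>0$. For small $\delta$, the event $d(\mu_n,\mu')<\delta$ forces $\lambda_{\max}>\lambda-\eta$, and it has probability at least $e^{-nI(\mu')-o(n)}$. By (10), its intersection with $\{\lambda_{\max}\ge\lambda+\eta\}$ is exponentially smaller than this, since $F(\lambda+\eta)>0$. Letting $\varepsilon\to0$ gives the lower bound at $(\mu,\lambda)$. Exponential tightness completes the proof. □

4.5. *Proof of Theorem 2.3(ii).* Let $\Lambda^*$ be the Cramér transform of $\xi_{12}$. Since the first inequality in (2) fails, Legendre duality gives $x\ne0$ with $\Lambda^*(x)<x^2/2$. Choose $0<\eta<|x|/2$ with $\Lambda^*(x)<(|x|-2\eta)^2/2$, and fix a large integer $m$.

By Cramér's theorem, the $m$ independent events

$$\Big|\frac1n\sum_{j>m}\xi_{ij}-x\Big|<\eta,\qquad1\le i\le m,$$

hold together with probability at least $e^{-nm\Lambda^*(x)-o(n)}$. Recall that $(Wv)(i)=n^{-1}\sum_j\xi_{ij}$ and $c_1(\mu_n)=n^{-3/2}\sum_{i,j}\xi_{ij}$. The other entries are independent of these events. So, with conditional probability tending to one,

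$$|c_1(\mu_n)|\le1,\qquad c_2(\mu_n)=|Wv|^2\ge t_m:=m(|x|-2\eta)^2 .$$

By Lemma 4.1(ii), we may also require $\|W\|\le R$ for a large $R$, without changing the exponential lower bound.

The measures supported in $[-R,R]$ with $|c_1|\le1$ and $c_2\ge t_m$ form a closed set. On it $a_1^2\ge t_m-1$, and Proposition 2.1 gives

$$I\ge\tfrac12\varphi(t_m-1)=\tfrac12t_m-O(\log m).$$

For large $m$ this exceeds $m\Lambda^*(x)$, which contradicts the upper bound. □

4.6. *Proof of Corollary 3.1 and Theorem 3.2.* The set $\{\mu(\Delta)\ge\alpha\}$ is closed. Jensen's inequality, applied on $\Delta$ and on its complement, gives on this set

$$K(\nu,\mu)\ge s\log\frac s\alpha+(1-s)\log\frac{1-s}{1-\alpha}.$$

The open set $\{\mu(\operatorname{int}\Delta)>\alpha\}$ contains measures whose density with respect to $\nu$ is constant on $\Delta$ and constant off $\Delta$. They approach this bound, which proves part (i) of the corollary. The measures with an atom of mass at least $\alpha$ also form a closed set. On it $\int w\,d\nu\le1-\alpha$, so $K(\nu,\mu)\ge-\log(1-\alpha)$. This proves part (ii).

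For Theorem 3.2, let $y$ be the first column of $W$ without its diagonal entry, and let $W'$ be the complementary minor. Put $u=y/|y|$ if $|y|\ge n^{-1/8}$, and let $u$ be the unit vector with equal positive coordinates otherwise. Then $\|u\|_\infty=O(n^{-3/8})$.

The matrix $W'$ is independent of $y$. It is a sharp Wigner matrix up to the factor $\sqrt{(n-1)/n}$, which is negligible by Lemma 4.1(ii). Theorem 2.2 holds for every sequence satisfying (3), so its bounds for $\mu_{W',u}$ are uniform in $y$. With Cramér's theorem for $|y|^2$, the pair $(|y|^2,\mu_{W',u})$ therefore satisfies the LDP with good rate function $\Lambda_2^*(s)+I(\mu')$.

Replace $W_{11}$ by $0$ and $y$ by $|y|u$. This changes $W$ by $O(n^{-1/8})$ in norm, so the spectral measures at $e_1$ before and after the change are exponentially equivalent. The new measure $\mu$ is the image of the pair $(s,\mu')=(|y|^2,\mu_{W',u})$ under the continuous map defined by

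$$\int\frac{d\mu(x)}{z-x}=\Big(z-s\int\frac{d\mu'(x)}{z-x}\Big)^{-1}.$$

For $s=0$ the image is $\delta_0$. For $s>0$ the map is injective, and it places $(b_1,a_1^2)=(0,s)$ in front of the Jacobi coefficients of $\mu'$. Hence $I(\mu)=\frac12\varphi(s)+I(\mu')$ by Proposition 2.1, and the contraction principle gives $\hat I$. □

## REFERENCES

AUGERI, F., GUIONNET, A. and HUSSON, J. (2021). Large deviations for the largest eigenvalue of sub-Gaussian matrices. *Comm. Math. Phys.* **383** 997–1050.

BEN AROUS, G. and GUIONNET, A. (1995). Large deviations for Langevin spin glass dynamics. *Probab. Theory Related Fields* **102** 455–509.

BREUER, J., SIMON, B. and ZEITOUNI, O. (2018). Large deviations and sum rules for spectral theory: a pedagogical approach. *J. Spectr. Theory* **8** 1551–1581.

CHANG, F.-C., KEMPERMAN, J. H. B. and STUDDEN, W. J. (1993). A normal limit theorem for moment sequences. *Ann. Probab.* **21** 1295–1309.

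COOK, N. A., DUCATEZ, R. and GUIONNET, A. (2023). Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices. arXiv:2302.14823.

DEMBO, A., LUBETZKY, E. and ZEITOUNI, O. (2021). Universality for Langevin-like spin glass dynamics. *Ann. Appl. Probab.* **31** 2864–2880.

DEMBO, A. and ZEITOUNI, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

DETTE, H., TOMECKI, D. and VENKER, M. (2018). Universality in random moment problems. *Electron. J. Probab.* **23**. arXiv:1709.02266.

DUMITRIU, I. and EDELMAN, A. (2002). Matrix models for beta ensembles. *J. Math. Phys.* **43** 5830–5847.

GAMBOA, F. and LOZADA-CHANG, L.-V. (2004). Large deviations for random power moment problem. *Ann. Probab.* **32** 2819–2837.

GAMBOA, F., NAGEL, J. and ROUAULT, A. (2016). Sum rules via large deviations. *J. Funct. Anal.* **270** 509–559.

GAMBOA, F. and ROUAULT, A. (2010). Canonical moments and random spectral measures. *J. Theoret. Probab.* **23** 1015–1038.

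GAMBOA, F. and ROUAULT, A. (2011). Large deviations for random spectral measures and sum rules. *Appl. Math. Res. Express* **2011** 281–307.

GÖTZ, H. and NAGEL, J. (2026). A large deviation principle for the Gaussian beta ensemble in the high temperature regime. arXiv:2609.24731.

GUIONNET, A. and HUSSON, J. (2020). Large deviations for the largest eigenvalue of Rademacher matrices. *Ann. Probab.* **48** 1436–1465.

KILLIP, R. and SIMON, B. (2003). Sum rules for Jacobi matrices and their applications to spectral theory. *Ann. of Math.* **158** 253–321.

KNOWLES, A. and YIN, J. (2013). The isotropic semicircle law and deformation of Wigner matrices. *Comm. Pure Appl. Math.* **66** 1663–1749.

RUDELSON, M. and VERSHYNIN, R. (2008). The Littlewood–Offord problem and invertibility of random matrices. *Adv. Math.* **218** 600–633.

TROTTER, H. F. (1984). Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szegö. *Adv. Math.* **54** 67–82.
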